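# Paging the table: a short proof of the certificate lower bound for approximate near neighbor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Yin proved that certifying approximate near neighbor queries on $n$ points of $\{0,1\}^d$, stored in $s$ cells of $w$ bits, requires $\Omega(d/\log\frac{sw}{nd})$ cells. The known routes to this bound use either a direct-sum theorem with a self-reduction, or cell sampling. We show that neither is needed. If the table is cut into fixed pages of about $n$ bits, the bound follows from two union bounds and a standard inequality on the cube, which we also prove.

## 1. The result

Let $Q=\{0,1\}^d$, with Hamming distance $h$ and uniform measure $\mu$. We write $\log$ for $\log_2$. A *database* is a tuple $y\in Q^n$. For a query $x\in Q$, put $h(x,y)=\min_i h(x,y_i)$.

For $\gamma\ge1$, the problem $\mathrm{ANN}_n^{\lambda,\gamma,d}$ requires the answer "yes" if $h(x,y)\le\lambda$ and "no" if $h(x,y)>\gamma\lambda$. Other pairs may be assigned either answer.

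Let $s,w,t$ be positive integers. An *encoding* stores each database $y$ as a table $T_y$ of $s$ cells of $w$ bits. A problem has *$(s,w,t)$-certificates* if some encoding has the following property: for every $(x,y)$ there is a set of at most $t$ cells such that $x$ has the same answer on all databases whose tables agree with $T_y$ on those cells. In particular, every deterministic $t$-probe data structure gives such certificates.

**Theorem 1.** *Let $n\ge2$, $d\ge6\log n$, $\gamma\ge1$ and $\lambda=d/(8\gamma)$. If $\mathrm{ANN}_n^{\lambda,\gamma,d}$ has $(s,w,t)$-certificates, then*

$$
t=\Omega\left(\frac{d/\gamma^2}{\log\left(2+\frac{sw\gamma^2}{nd}\right)+\frac wn}\right), \tag{1}
$$

*with an absolute implied constant.*

### Previous results

Take $\gamma$ constant for the moment. Liu [4] proved $t=\Omega(d/\log s)$ for deterministic data structures, using the richness method of Miltersen, Nisan, Safra and Wigderson [3]. Pătraşcu and Thorup [5] obtained higher bounds for near-linear space from a direct-sum theorem. Panigrahy, Talwar and Wieder [6] obtained comparable bounds by cell sampling, a technique that goes back to Siegel [7] and was refined by Larsen [8].

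The main lower bound of Wang and Yin [1] says that, for $d\ge(1+5\gamma)\log n$ and some $\lambda$, certificates require

$$
t=\Omega\left(\frac{d}{\gamma^3}\Big/\log\frac{sw\gamma^3}{nd}\right). \tag{2}
$$

Their proof combines a richness lemma for certificates, a direct-sum version of that lemma, the self-reduction of [5], and Liu's rectangle bound.

The simplest earlier proof we know is due to Yin [2]. It proves a stronger richness lemma by cell sampling and combines it with an isoperimetric inequality. It improves $\gamma^3$ to $\gamma^2$. It is stated for the average cost of deterministic and Las Vegas algorithms, assuming $32\log n\le d<n^{o(1)}$, $w<n^{o(1)}$ and $s<2^d$.

### Theorem 1 implies the Wang–Yin theorem

Two conventions are implicit in (2), and the statement is false without them.

- The logarithm is read as at least $1$. Otherwise the bound is infinite at $\gamma=1$, $sw=nd$.
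- The cell size is bounded. The proof in [1] uses subproblems of $w$ points and needs $w<n$. Reading the raw database takes $\lceil nd/w\rceil$ probes, so (2) cannot hold in general when $w/n\to\infty$.

For $w\le n$, the term $w/n$ in (1) is absorbed by the logarithm. Since $1+5\gamma\ge6$ and $\gamma^2\le\gamma^3$, Theorem 1 gives (2) for every $\gamma\ge1$. It also has Yin's better dependence on $\gamma$, and it places no upper limit on $d$, $s$ or $w$.

### What is new

The contribution is the proof. It replaces the direct-sum machinery of [1], and the sampling of [2], by one step: **group consecutive cells into pages of about $n$ bits.** The pages do not depend on the database, the query or the certificates.

The reason this works is an imbalance in the rectangle method for ANN. For constant $\gamma$, the method can afford $\Theta(d)$ bits of addresses and $\Theta(nd)$ bits of contents. A cell costs $\log s$ bits of the first budget and only $w$ bits of the second, so the second is mostly unused. Pages spend it to shorten the addresses: naming $t$ pages takes only about $t\log\frac{sw}{nt}$ bits. The $d/\log s$ barrier discussed in [1, 2, 5] comes from paying for full cell addresses.

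Merging cells is an elementary operation, but we have not found it used for this purpose. The other ingredients are known. Counting partial tables is the idea of the richness method [1, 3]. Confining databases to a product set $U^n$ is the idea of the rectangle bounds in [2, 4]. Lemma 2 is the usual bounded-differences argument [9]. The proof below invokes no result from these papers.

## 2. The proof

### 2.1 Distant sets are small

**Lemma 2.** *If $A,B\subseteq Q$ and $h(a,b)\ge r\ge0$ for all $a\in A$ and $b\in B$, then $\mu(A)\mu(B)\le e^{-r^2/d}$.*

*Proof.* Suppose $f:Q\to\mathbb R$ changes by at most $1$ when one bit is flipped. Its average $g(u)=\frac12(f(u,0)+f(u,1))$ over the last bit has the same property and the same mean. For real $\theta$,

$$
\tfrac12\left(e^{\theta f(u,0)}+e^{\theta f(u,1)}\right)\le e^{\theta g(u)}\cosh(\theta/2)\le e^{\theta g(u)+\theta^2/8}.
$$

Induction on $d$ gives $\mathbb E e^{\theta f}\le e^{\theta\mathbb Ef+\theta^2d/8}$. We may assume $A\ne\emptyset$. Let $f$ be the distance to $A$. For $\theta\ge0$,

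$$
\mu(A)\cdot\mu(B)e^{\theta r}\le\mathbb Ee^{-\theta f}\cdot\mathbb Ee^{\theta f}\le e^{\theta^2d/4}.
$$

Take $\theta=2r/d$. ∎

### 2.2 Paging and counting

Fix any encoding and any $\lambda>0$. Say that a set of cells *clears* $(x,y)$ if $h(x,y')>\lambda$ for every database $y'$ whose table agrees with $T_y$ on those cells. A certificate for the answer "no" is such a set. Put

$$
L=\frac{\lambda^2}{2d},\qquad m=\left\lceil\frac{sw}{n}\right\rceil .
$$

**Proposition 3.** *Let $\pi$ be the probability that a uniformly random pair $(x,y)\in Q\times Q^n$ is cleared by some set of at most $t$ cells. Then*

$$
\pi\le 2e^{-L/2}\left[\left(2+\frac{4m}{L}\right)2^{w/n}\right]^t. \tag{3}
$$

*Proof.* Cut the table into $m$ *pages* of at most $\lceil n/w\rceil$ cells each. This is possible because $m\lceil n/w\rceil\ge s$. Each page holds at most $n+w$ bits.

A *view* is a set of at most $t$ pages together with their contents. A database *shows* a view if its table has those contents on those pages. Each database shows $R=\sum_{j\le t}\binom mj$ views, and there are at most $R\,2^{t(n+w)}$ views in all.

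Let $U_v\subseteq Q$ be the set of all points that occur in some database showing $v$. If at most $t$ cells clear $(x,y)$, then the pages containing them give a view $v$, shown by $y$, such that $x$ is at distance more than $\lambda$ from every point of $U_v$. There are two possibilities for this view.

- **$\mu(U_v)\le e^{-L}$.** Every database showing $v$ lies in $U_v^n$. So the probability that $y$ shows any view of this kind is at most $R\,2^{t(n+w)}e^{-Ln}$.

- **$\mu(U_v)>e^{-L}$.** By Lemma 2, the queries at distance more than $\lambda$ from $U_v$ have measure at most $e^{-2L}/\mu(U_v)<e^{-L}$. Each fixed $y$ shows only $R$ views, so this case has probability at most $Re^{-L}$.

With $z=R\,2^{t(1+w/n)}e^{-L}$, we get $\pi\le z^n+z$. Hence $\pi\le2z$: either $z\le1$ and $z^n\le z$, or $z>1\ge\pi$.

It remains to bound $R$. For $p=L/(L+2m)<1$,

$$
Rp^t\le(1+p)^m\le e^{pm}\le e^{L/2}.
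$$

Substituting $R\le e^{L/2}(1+2m/L)^t$ into $\pi\le 2z$ gives (3). ∎

### 2.3 Proof of Theorem 1

Here $\gamma\lambda=d/8$ and $L=d/(128\gamma^2)$. A ball of radius $d/8$ and its antipodal ball have equal measure and are at distance at least $3d/4$. By Lemma 2 and $d\ge6\log n\ge8\ln n$, each has measure at most $e^{-9d/32}\le n^{-2}$.

So, for every database, the $n$ balls of radius $\gamma\lambda$ around its points cover at most $1/n\le1/2$ of the cube. All other queries have the answer "no". Therefore $\pi\ge1/2$. Taking logarithms in (3) and using $\ln4\le t\ln4$ gives

$$
t\ \ge\ \frac{L/2}{\ln(8+16m/L)+w/n}.
$$

If $L\ge1$, then $m/L\le1+128\,sw\gamma^2/(nd)$, and (1) follows. If $L<1$, then $t\ge1>d/(128\gamma^2)$, and (1) holds trivially. ∎

**Remark.** The proof also works for the integer radius $\lfloor\lambda\rfloor$, since this keeps the "yes" pairs and only adds "no" pairs. It works for databases of $n$ distinct points as well, since a random $n$-subset of $Q$ lies in $U$ with probability at most $\mu(U)^n$.

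## 3. The average case

Proposition 3 also gives Yin's average-case bound for Hamming space [2], without its upper limits on $d$, $w$ and $s$.

**Corollary 4.** *Let $n,d,\gamma,\lambda$ be as in Theorem 1. Suppose a deterministic or Las Vegas query algorithm solves $\mathrm{ANN}_n^{\lambda,\gamma,d}$ on tables of $s$ cells of $w$ bits. Then its expected number $\tau$ of probes on a uniformly random pair $(x,y)$ satisfies the lower bound (1).*

*Proof.* The algorithm never errs, so the cells read in a run answering "no" clear $(x,y)$. By Section 2.3, such runs have probability at least $1/2$. The empty set clears no pair, because some database contains $x$. Hence $\tau\ge1/2$.

Put $t=\lfloor4\tau\rfloor\ge1$. By Markov's inequality, a run makes more than $t$ probes with probability at most $1/4$. Thus $\pi\ge1/4$, and the calculation in Section 2.3 applies with $\ln8$ in place of $\ln4$. ∎

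## Appendix. The two richness lemmas

Wang and Yin also prove two general lemmas, which the argument above bypasses. For completeness we derive both. This appendix condenses their argument, using the order of pigeonholing in [2], and claims no new idea.

A function $f:X\times Y\to\{0,1\}$ is *$(u,v)$-rich* if at least $v$ columns $y\in Y$ contain at least $u$ ones. The *direct sum* of $f_1,\dots,f_k$ has databases $\bar y\in Y^k$, queries $(i,x)$, and answers $f_i(x,y_i)$.

**Proposition 5.** *Let $f_1,\dots,f_k$ be $(\alpha|X|,\beta|Y|)$-rich, where $0<\alpha,\beta\le1$. Suppose their direct sum has $(s,w,t)$-certificates with $kt\le s$, and put $M=\binom{s}{kt}$. Then there are all-ones rectangles $A_i\times B_i$ of $f_i$ whose densities $a_i=|A_i|/|X|$ and $b_i=|B_i|/|Y|$ satisfy*

$$
\prod_i a_i\ge\frac{\alpha^k}{M},\qquad \prod_i b_i\ge\frac{\beta^k}{M2^{ktw}}.
$$

*Proof.* Here a view is a set of $kt$ cells with their contents. Let $B_i(v)$ be the set of $i$-th components of the databases showing $v$. Let $A_i(v)$ be the set of $x$ with $f_i(x,b)=1$ for all $b\in B_i(v)$.

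At least $(\beta|Y|)^k$ databases $\bar y$ have at least $(\alpha|X|)^k$ tuples $\bar x$ with $f_i(x_i,y_i)=1$ for all $i$. Fix such a $\bar y$. For each such tuple, the $k$ certificates together use at most $kt$ cells. So the tuple lies in $\prod_iA_i(v)$ for one of the $M$ views shown by $\bar y$. Hence $\bar y$ shows a view with $\prod_i|A_i(v)|\ge(\alpha|X|)^k/M$.

There are at most $M2^{ktw}$ views. So one view with this property is shown by at least $(\beta|Y|)^k/(M2^{ktw})$ databases, and they all lie in $\prod_iB_i(v)$. ∎

The case $k=1$ is exactly the richness lemma for certificates of [1].

For general $k$, all densities are at most $1$. Hence fewer than $k/2$ indices have $a_i<\alpha^2M^{-2/k}$, and fewer than $k/2$ have $b_i<\beta^2M^{-2/k}2^{-2tw}$. Since $M^{1/k}\le(\frac{es}{kt})^t$, some $i$ satisfies both

$$
a_i\ge\alpha^2\left(\frac{kt}{es}\right)^{2t}
\qquad\text{and}\qquad
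b_i\ge\beta^2\left(\frac{kt}{es}\right)^{2t}2^{-2tw}.
$$

This is the direct-sum richness lemma of [1].
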